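\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{definition}[lemma]{DEFINITION}
\newtheorem{remarks}[lemma]{REMARKS}

\newcommand{\real}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\hyp}{{}^\ast\mathcal H}

\title{Jensen measures and reduced functions\\ without polarity or lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\vp$ be a Borel function on a $\mathcal P$-harmonic space, let $R_\vp$ be the infimum of its hyperharmonic majorants, and let $J_\vp(x)$ be the supremum of its integrals against Jensen measures for $x$. W.\,Hansen and I.\,Netuka proved that $J_\vp=R_\vp=\vp\vee\hat R_\vp$ if $\vp$ is locally lower bounded, semipolar sets are polar, and relatively compact open sets carry strictly positive harmonic functions. We remove both assumptions on the space and replace the lower bound by a bound in the mean. For the Laplace equation this weaker assumption, in its local form, is also necessary if the identity is to hold for all functions above a given negative function. For the Laplace and the heat equation we determine how large $\vp^-$ may be: the threshold is a logarithmic integral condition of Domar type. Beyond it there are real upper semicontinuous functions with $J_\vp=\vp$ and $R_\vp=\infty$ on an open set.
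\end{abstract}

\section{Introduction}

By a theorem of B.J.\,Cole and T.J.\,Ransford \cite{CR}, the supremum of the subharmonic minorants of a locally upper bounded Borel function on a Greenian open set can be computed from Jensen measures. We ask which of the assumptions made in this theorem and in its generalizations are needed.

Let $X$ be a $\mathcal P$-harmonic space with countable base. For an open set $U$, let $\hyp(U)$ be the cone of hyperharmonic functions on $U$. For $x\in U$, the set $\J_x(U)$ of \emph{Jensen measures} consists of the measures $\mu$ with compact support in $U$ such that $\int w\,d\mu\le w(x)$ for all $w\in\hyp(U)$. We write $\tilde\B(X)$ for the set of functions $\vp\colon X\to[-\infty,\infty]$ lying between two Borel functions which agree outside a polar set. For such functions we put
\begin{align*}
R^U_\vp&:=\inf\{w\in\hyp(U)\colon w\ge\vp\mbox{ on }U\},\\
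J^U_\vp(x)&:=\sup\Bigl\{\int\vp\,d\mu\colon \mu\in\J_x(U),\ \int\vp^-\,d\mu<\infty\Bigr\},
\end{align*}
and we omit the superscript if $U=X$. Let $J'_\vp(x)$ be the supremum of $J_\vp^U(x)$ over all relatively compact open neighborhoods $U$ of $x$. Clearly $J'_\vp\le J_\vp\le R_\vp$. With $\hat u$ denoting the greatest lower semicontinuous minorant of $u$, the main result of W.\,Hansen and I.\,Netuka in \cite{HN1} reads
\begin{equation}\label{main}
J_\vp=J'_\vp=R_\vp=\vp\vee\hat R_\vp .
\end{equation}
It is proved there for locally lower bounded $\vp\in\tilde\B(X)$, assuming the axiom of polarity (which fails for the heat equation) and the existence of strictly positive harmonic functions on relatively compact open sets.

The same authors later obtained (\ref{main}) without the axiom of polarity for $\vp\ge0$, and hence for functions having a harmonic minorant \cite{HN2,HN3}; see \cite{Me,BB} for earlier work on strongly supermedian functions. For locally lower bounded $\vp$, and assuming a supply of harmonic functions, \cite[Section 4]{HN2} identifies $J_\vp'$ with the smallest \emph{nearly} hyperharmonic majorant of $\vp$, but not with $R_\vp$ or $J_\vp$. As to unbounded functions, Jensen measures are used in \cite{KM} to decide whether a difference of subharmonic functions has a subharmonic minorant. Examples from pluripotential theory show that such dualities can fail on non-compact spaces \cite{GPP,DW}.

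We shall prove three results. First, (\ref{main}) holds on \emph{every} $\mathcal P$-harmonic space, and $\vp$ only has to be locally lower bounded \emph{in the mean} (Theorem \ref{T1}). Second, in the classical case, the identity $J_\vp=R_\vp$ holds on all open subsets for all $\vp$ above a given function $\psi\le0$ if and only if $\psi$ has this property on all open subsets (Theorem \ref{T2}). Third, let $Q=d$ for the Laplace equation on $\real^d$, let $Q=d+2$ for the heat equation on $\real^d\times\real$, and let $m$ be decreasing with $m(t)\ge e^{-t}$. Then (\ref{main}) holds for all $\vp\in\tilde\B(X)$ whose level sets $\{\vp<-e^t\}$, $t\ge1$, have volume at most $m(t)$ if and only if
\begin{equation}\label{domar}
\int_1^\infty\Bigl(\frac{m(t)}t\Bigr)^{1/Q}dt<\infty
\end{equation}
(Theorem \ref{T3}). Conditions of this type go back to Y.\,Domar's work on the local boundedness of families of subharmonic functions \cite{Do1,Do2}; see also \cite{Ra}.

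A reader interested only in concrete equations may take for $X$ an open set in $\real^d\times\real$ with the heat equation throughout Sections 2 and 3.

\section{Infima of hyperharmonic functions}

We use the framework of \cite{BH}, with $\W:=\hyp^+(X)$. Dividing by a strictly positive continuous real function in $\W$, which does not affect our results, we assume that $1\in\W$. Jensen measures then have mass at most $1$. Every open subset of $X$ is again a $\mathcal P$-harmonic space, and semipolarity is a local property (see \cite[V.1.1]{BH} and \cite[Sections 6.2, 6.3]{CC}).

Let $(X_t,P^x)$ be a Hunt process whose excessive functions are the functions in $\W$ (see \cite[IV.8.1]{BH}). For a Borel set $A$, let $D_A:=\inf\{t\ge0\colon X_t\in A\}$ and $T_A:=\inf\{t>0\colon X_t\in A\}$, and let $P_A$ and $\hat P_A$ be the kernels given by the distributions of $X_{D_A}$ and $X_{T_A}$. By \cite[VI.3.14]{BH},
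\[
P_Aw=R_w^A:=R_{w1_A}\quad\mbox{and}\quad\hat P_Aw=\hat R_w^A,\qquad w\in\W,
\]
and, given $x\notin A$, there is an increasing sequence of compact sets $K_n\subset A$ with $D_{K_n}\downarrow D_A$ $P^x$-a.s. If $V$ is relatively compact and open, we put $H_V:=P_{X\setminus V}$. For $x\in V$, the measure $H_V(x,\cdot)$ is carried by $\partial V$, and $H_Vf$ is harmonic on $V$ for every bounded Borel function $f$ on $\partial V$.

A locally lower bounded function $u$ is \emph{nearly hyperharmonic} if $H_Vu\le u$ for all such $V$ (with upper integrals, if necessary). These functions form a convex cone $\N$ which contains $\hyp(X)$ and is stable under increasing limits and locally lower bounded infima. For $u,v,u_n\in\N$,
\begin{equation}\label{reg}
\hat u\in\hyp(X),\qquad\widehat{u+v}=\hat u+\hat v,\qquad u_n\uparrow u\ \Longrightarrow\ \hat u_n\uparrow\hat u
\end{equation}
(see \cite[Section II.1]{Ba} and \cite[Sections 2, 4]{HN2}). We shall need two results on \emph{positive} functions, valid on every $\mathcal P$-harmonic space.
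\begin{itemize}
\item[(A)] If $f\ge0$ is Borel, then $J_f\in\N$ and $J_f=f\vee\hat J_f$ (\cite[Section 4]{HN2}).
\item[(B)] If $u\in\N$ is Borel and $u\ge0$, then $u=R_u$; in particular, $\{\hat u<u\}$ is semipolar (\cite[Theorem 1.1]{HN3}).
\end{itemize}
Our aim in this section is to remove the positivity in (B).

Let us call a totally thin Borel set $F$ \emph{strictly thin} if $\hat R_1^F\le\eta$ on $F$ for some $\eta<1$. Such sets are finely closed, and their Borel subsets are strictly thin. The use of these sets and of the function $g_F$ below, which counts visits to $F$, comes from \cite{Me} and \cite{HN3}.

\begin{lemma}\label{cover}
If $u\in\N$ is Borel, then $\{\hat u<u\}$ is a countable union of strictly thin sets.
\end{lemma}

\begin{proof}
Let $U$ be relatively compact and open, and let $u\ge-M$ on $\partial U$. Then $u+MH_U1$ is positive and nearly hyperharmonic on $U$. By (B), $\{\hat u<u\}\cap U$ is semipolar. Hence $\{\hat u<u\}$ is a countable union of totally thin Borel sets $F$. If $p$ is a strict continuous real potential, then $\hat R_p^F<p$ (see \cite[Section VI.4]{BH}). So $F$ is covered by the sets $F':=F\cap\{\hat R_p^F<a\}\cap\{p>b\}$, where $0<a<b$ are rational. On $F'$ we have $\hat R_1^{F'}\le\hat R_p^F/b\le a/b$.
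\end{proof}

Let $F$ be strictly thin with constant $\eta$. Almost surely, $T_F>0$, and $X_{T_F}\in F$ if $T_F<\infty$. Hence $\hat P_F^n1\le\eta^{n-1}$ for $n\ge1$, and almost every path visits $F$ only finitely often. The function $w:=\sum_{n\ge0}\hat P_F^n1\in\W$ is bounded, and $\hat P_Fw=w-1$. Therefore $g_F:=P_Fw=R_w^F$ is a bounded Borel function, it is an infimum of functions in $\W$, and
\begin{equation}\label{gF}
g_F=\hat g_F+1_F.
\end{equation}

\begin{lemma}\label{subtract}
Let $u\in\N$ be Borel, $\delta>0$, and let $F$ be a strictly thin set on which $u\ge\hat u+\delta$. Then $u-\delta g_F\in\N$.
\end{lemma}

\begin{proof}
Let $g:=\delta g_F$, let $V$ be relatively compact and open, and $A:=F\cup(X\setminus V)$. For $x\in V$, the measure $P_A(x,\cdot)$ is carried by $(F\cap V)\cup\partial V$. By the strong Markov property, $P_Ag=g$ and $P_AH_V=H_V$.

We also have $P_Au\le u$ on $V$. This is trivial on $F$. If $x\in V\setminus F$, take compact sets $K_n\subset F\cap V$ with $D_{K_n}\downarrow D_{F\cap V}$ $P^x$-a.s. Since $F$ is visited only finitely often, the exit time from $V\setminus K_n$ is eventually equal to $D_A$. As $u$ is lower bounded on $\ov V$, Fatou's lemma gives $P_Au(x)\le\liminf_n H_{V\setminus K_n}u(x)\le u(x)$.

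Now fix $k\ge1$ and put $h:=H_V(u\wedge k-g)$ and $f:=u-g-h$ on $\ov V$. Then $f$ is lower bounded, $f\ge0$ on $\partial V$, and $f\ge P_Af$ on $V$. Let $c\ge0$ be the least number such that $f\ge-c$ on $F\cap V$. Then $f\ge-cP_A1_F\ge-cR_1^F$ on $V$, that is, $u+cR_1^F\ge g+h$. By (\ref{reg}),
\[
\hat u+c\hat R_1^F\ge\hat g+h\quad\mbox{on }V.
\]
Using (\ref{gF}) we conclude that, on $F\cap V$,
\[
u\ge\hat u+\delta\ge\hat g+\delta+h-c\eta=g+h-c\eta.
\]
Hence $c\le c\eta$, so that $c=0$ and $f\ge0$ on $V$. Letting $k\to\infty$ we obtain $u-g\ge H_V(u-g)$.
\end{proof}

We can now take the jumps out of $u$ one at a time and replace each of them by a function in $\W$.

\begin{theorem}\label{inf}
Every Borel function $u\in\N$ satisfies $u=R_u$.
\end{theorem}

\begin{proof}
By Lemma \ref{cover}, $\{\hat u<u\}$ can be partitioned into countably many strictly thin sets. On each of them, $u-\hat u$ is a series of positive multiples of indicator functions of Borel sets. So there are strictly thin sets $F_k$ and numbers $\delta_k>0$ with
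\[
u=\hat u+\sum\nolimits_{k\ge1}\delta_k1_{F_k}.
\]
Let $g_k:=\delta_kg_{F_k}$ and $u_n:=u-\sum_{k\le n}g_k$. We claim that, for every $n\ge0$,
\begin{equation}\label{ind}
u_n\in\N,\qquad\hat u_n=\hat u-\sum\nolimits_{k\le n}\hat g_k,\qquad u_n=\hat u_n+\sum\nolimits_{k>n}\delta_k1_{F_k}.
\end{equation}
Indeed, if this holds for $n-1$, then $u_n\in\N$ by Lemma \ref{subtract}. Hence $\hat u_{n-1}=\hat u_n+\hat g_n$ by (\ref{reg}), and (\ref{gF}) yields the last equality.

Fix $x\in X$ and $\ve>0$, and choose $w_k\in\W$ with $w_k\ge g_k$ and $w_k(x)\le g_k(x)+2^{-k}\ve$. The functions $u_n+\sum_{k\le n}w_k\in\N$ increase to a function $v\in\N$ with $v(x)\le u(x)+\ve$. By (\ref{ind}),
\[
\hat v\ge\hat u_n+\sum\nolimits_{k\le n}w_k\ge\hat u_n+\sum\nolimits_{k\le n}g_k=\hat u+\sum\nolimits_{k\le n}\delta_k1_{F_k}
\]
for every $n$. Thus $\hat v$ is a hyperharmonic majorant of $u$, and $\hat v(x)\le u(x)+\ve$.
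\end{proof}

\section{Application to Jensen measures}

We recall from \cite[Section 3]{HN1} that it suffices to test the Jensen inequality on continuous real hyperharmonic functions, and that a Jensen measure for $x$ does not charge polar subsets of $X\setminus\{x\}$. Further, let $U\subset V$ and $\mu\in\J_x(U)$, and let $\mu_y\in\J_y(V)$, $y\in U$, be a $\mu$-measurable family of measures carried by one compact subset of $V$. Then obviously
\begin{equation}\label{mix}
\int\mu_y\,d\mu(y)\in\J_x(V).
\end{equation}
We fix relatively compact open sets $U_n$ covering $X$ with $\ov U_n\subset U_{n+1}$, and put $U_0:=\emptyset$.

\begin{proposition}\label{bounded}
The identities {\rm(\ref{main})} hold for every locally lower bounded Borel function $\vp$.
\end{proposition}

\begin{proof}
Let $\vp\ge-M_n$ on $\partial U_n$. On $U_n$, the function $h_n:=-M_nH_{U_n}1$ is harmonic and $h_n\le H_{U_n}\vp$. By (A), the function
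\[
v_n:=J^{U_n}_{\vp\vee h_n}=h_n+J^{U_n}_{(\vp-h_n)^+}
\]
is nearly hyperharmonic on $U_n$, and $v_n=\vp\vee h_n\vee\hat v_n=\vp\vee\hat v_n$.

For $y\in U_n$, let $\mu_y$ be the Dirac measure $\ve_y$ if $\vp(y)\ge h_n(y)$, and $\mu_y:=H_{U_n}(y,\cdot)$ otherwise. Then $\int\vp\,d\mu_y\ge(\vp\vee h_n)(y)$, and (\ref{mix}) shows that
\[
J_\vp^{U_n}\le v_n\le J_\vp^{U_{n+1}}\quad\mbox{on }U_n.
\]
So $v_n$ increases to $v:=J'_\vp$. By (\ref{reg}), applied on each $U_k$, we have $v\in\N$ and $v=\vp\vee\hat v$. In particular, $v$ is Borel, and Theorem \ref{inf} gives $v=R_v\ge R_\vp\ge J_\vp\ge v$.
\end{proof}

\begin{definition}\label{mean}{\rm
A function $\vp\in\tilde\B(X)$ is \emph{locally lower bounded in the mean} on $X$ if, for every compact set $K$, there are a relatively compact open set $V\supset K$ and a number $M\ge0$ such that every $y\in K$ has a measure $\mu\in\J_y(V)$ with $\int\vp^-\,d\mu\le M$.}
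\end{definition}

Locally lower bounded functions are those for which one can take $\mu=\ve_y$.

\begin{theorem}\label{T1}
Let $X$ be any $\mathcal P$-harmonic space with countable base, and let $\vp\in\tilde\B(X)$ be locally lower bounded in the mean. Then $\hat R_\vp$ is hyperharmonic and
\[
J_\vp=J'_\vp=R_\vp=\vp\vee\hat R_\vp.
\]
In particular, $J_\vp\in\tilde\B(X)$, and $J_\vp$ is Borel if $\vp$ is Borel.
\end{theorem}

\begin{proof}
By assumption, $J'_\vp$ is locally lower bounded. Hence so is $R_\vp$, and $\hat R_\vp\in\hyp(X)$.

(a) Suppose that $\vp$ is Borel. Choose $V_n$ and $M_n$ for $K=\ov U_n$ according to Definition \ref{mean}, with $\ov V_n\subset V_{n+1}$. Let $f$ be a continuous real function with $f\le-M_n$ on $U_n\setminus U_{n-1}$ for every $n$.

Fix $n$, $x\in U_n$ and $\mu\in\J_x(U_n)$. The measures of mass at most $1$ on $\ov V_n$ form a compact metrizable space $\mathcal M$. The set of all $(y,\sigma)\in U_n\times\mathcal M$ satisfying
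\[
\sigma\in\J_y(V_{n+1})\quad\mbox{and}\quad\int\vp^-\,d\sigma\le-f(y)
\]
is Borel, the first condition being closed, and it projects onto $U_n$. By the Jankov--von Neumann theorem \cite[18.1]{Ke}, it contains the graph of a universally measurable mapping $y\mapsto\sigma_y$. Let $\mu_y:=\ve_y$ if $\vp(y)\ge f(y)$, and $\mu_y:=\sigma_y$ otherwise. By (\ref{mix}), $\mu':=\int\mu_y\,d\mu(y)\in\J_x(V_{n+1})$. Moreover,
\[
\int\vp^-\,d\mu'\le\int|f|\,d\mu<\infty\quad\mbox{and}\quad\int\vp\,d\mu'\ge\int\vp\vee f\,d\mu.
\]
Hence, by Proposition \ref{bounded},
\[
J'_\vp\ge J'_{\vp\vee f}=R_{\vp\vee f}\ge R_\vp\ge J_\vp\ge J'_\vp,
\]
and $R_\vp=\vp\vee f\vee\hat R_\vp$. Since $f$ is continuous, $f\le\hat R_\vp$, and (\ref{main}) follows.

(b) In the general case, let $\vp'\ge\vp$ be a Borel function which is equal to $\vp$ outside a polar set $P$. Fix $x\in X$. Changing $\vp'$ at one point we may assume that $\vp'(x)=\vp(x)$. Then $J'_{\vp'}=J'_\vp$ on $Y:=\{x\}\cup(X\setminus P)$. By (a),
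\[
R_\vp\le R_{\vp'}=J'_{\vp'}=J'_\vp\le J_\vp\le R_\vp\quad\mbox{on }Y.
\]
The hyperharmonic functions $\hat R_\vp$ and $\hat R_{\vp'}$ therefore agree outside a semipolar set (see \cite[Theorem 6.3.2]{CC}), and hence everywhere. So (\ref{main}) holds at $x$.
\end{proof}

Every hyperharmonic function has a continuous real minorant. This leads to a formula which requires no lower bound at all.

\begin{corollary}
For every $\vp\in\tilde\B(X)$, the function $R_\vp$ is the infimum of the functions $J_{\vp\vee f}$, where $f$ is continuous and real.
\end{corollary}

\section{Necessity of the bound in the mean}

In this section we consider the Laplace equation on $\real^d$, $d\ge2$, and $B(z,r)$ denotes an open Euclidean ball. Let $G$ be the Green function of $B:=B(0,1)$, normalized by $\Delta G(\cdot,z)=-\ve_z$. We first show that an unbounded family of subharmonic minorants allows us to produce large poles at almost no cost at the origin.

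\begin{lemma}\label{pole}
Let $g\colon B\to[0,\infty]$ and $0<a<b<c<1$. Suppose that the family $\mathcal F$ of subharmonic functions $s$ on $B$ with $0\le s\le g$ is not uniformly bounded on $B(0,a)$. Then, for every $\kappa>0$, there are a point $z$ with $b<|z|<c$ and a subharmonic function $u\le g$ on $B$ such that $u\le0$ on $B(0,b)$, $u(0)\ge-1$, and $u+\kappa G(\cdot,z)$ is bounded above in a punctured neighborhood of $z$.
\end{lemma}

\begin{proof}
Let $b<b'<c$ and let $h$ be the reduced function of $1$ on $\ov B(0,b)$ with respect to $B$. On the sphere $\{|y|=b'\}$ it has a constant value $\eta<1$. If $s\in\mathcal F$ has the maximum $S$ on this sphere, then $(s-Sh)^+\in\mathcal F$ vanishes on $\ov B(0,b)$ and has the maximum $(1-\eta)S$ on the sphere. So there are functions $s\in\mathcal F$ which vanish on $\ov B(0,b)$ and have an arbitrarily large maximum on $\{|y|=b'\}$.

Let $k:=4d$, let $z$ maximize $s(y)(c-|y|)^k$ on $\ov B(0,c)$, and put
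\[
M:=s(z),\qquad\theta:=M^{-1/k},\qquad r:=\theta^2.
\]
Then $b<|z|<c$. We may assume that $M(c-|z|)^k\ge1$ and that $M$ is as large as we wish; the constants $C$ below do not depend on $M$. Since $r\le\theta(c-|z|)$, we have $s\le M':=(1-\theta)^{-k}M$ on $B(z,r)$. So $v:=M'-s$ is positive and superharmonic on $B(z,r)$, and $v(z)\le C\theta M$.

Let $\nu$ be the restriction of the Riesz measure of $v$ to $B(z,r/2)$, and let $G'\le G$ be the Green function of $B(z,r)$. On $B(z,r/2)$ we have $G'(\cdot,z)\ge r^{2-d}/C$, so that $\nu$ has mass at most $Cr^{d-2}v(z)$. Further, $v-G'\nu$ is positive and harmonic on $B(z,r/2)$, hence at most $Cv(z)$ on $B(z,r/4)$. Consequently, the potential $q:=G\nu+Cr^{d-2}v(z)G(\cdot,z)$ satisfies
\[
v\le q\quad\mbox{on }B(z,r/4),\qquad q(0)\le Cr^{d-2}\theta M.
\]
On the shell $\{r/8<|y-z|<r/4\}$ we have $\kappa G(\cdot,z)\le\alpha M'$, where
\[
\alpha:=C\kappa r^{2-d}\log(1/r)/M',
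\]
and hence $\alpha s-\kappa G(\cdot,z)\ge-\alpha v\ge-\alpha q$. Therefore
\[
u:=\begin{cases}\alpha s-\kappa G(\cdot,z)&\mbox{on }B(z,r/4),\\
(\alpha s-\kappa G(\cdot,z))\vee(-\alpha q)&\mbox{on }B\setminus\ov B(z,r/8)\end{cases}
\]
is well defined and subharmonic. For large $M$ we have $\alpha\le1$, since $r^{2-d}\le M^{1/2}$, and so $u\le s\le g$. Finally, $u(0)\ge-\alpha q(0)\ge-C\kappa\theta\log(1/\theta)\ge-1$ for large $M$.
\end{proof}

\begin{theorem}\label{T2}
Let $X$ be a Greenian open set in $\real^d$, $d\ge2$, and let $\psi\in\tilde\B(X)$, $\psi\le0$. The following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $J_\vp^U=R_\vp^U$ for all open sets $U\subset X$ and all $\vp\in\tilde\B(U)$ with $\vp\ge\psi$ on $U$.
\item[\rm(ii)] $\psi$ is locally lower bounded in the mean on every open set $U\subset X$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{T1}, (ii) implies (i). Assume (i). By a covering argument, it suffices to show that $J_\psi^U=R_\psi^U$ is locally lower bounded on $U$ for every ball $U\subset X$. Suppose that this fails for some ball, say for $U=B$. Then $g:=-\psi$ satisfies the assumption of Lemma \ref{pole} for some $a<1$.

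Choose $a<b_1<b_2<\cdots$ with $\sup b_n<1$. We apply the lemma to $b_n,b_{n+1}$ and $\kappa=2^n$, and divide by $2^n$. This gives points $z_n$ with $b_n<|z_n|<b_{n+1}$ and subharmonic functions $u_n\le2^{-n}g$ such that $u_n\le0$ on $B(0,b_n)$, $u_n(0)\ge-2^{-n}$, and $u_n+G(\cdot,z_n)$ is bounded above near $z_n$.

The function $g':=\sum u_n^+\le g$ is bounded on $B(0,b_{n+1})$, say by $C_n$. Since points are polar, there is a ball $B_n$ with center $z_n$ in $\{b_n<|y|<b_{n+1}\}$ such that $C_n\mu(B_n)\le2^{-n}$ for every $\mu\in\J_0(B)$. Let
\[
\vp:=u_n^-\quad\mbox{on }B_n,\qquad\vp:=-g'\quad\mbox{on }B\setminus\bigcup\nolimits_nB_n.
\]
Then $\vp$ is Borel and $\vp\ge\psi$. If $\mu\in\J_0(B)$ and $\vp^-$ is $\mu$-integrable, then so is $g'$. Since $\int u_n^-\,d\mu\le\int u_n^+\,d\mu+2^{-n}$, we get
\[
\int\vp\,d\mu\le\sum_n\int u_n^-\,d\mu-\int g'\,d\mu+\sum_nC_n\mu(B_n)\le2.
\]
So $J^B_\vp(0)\le2$. On the other hand, the Riesz measure of a superharmonic majorant of $\vp$ would have mass at least $1$ at each of the points $z_n$, which lie in a compact subset of $B$. This is impossible. Thus $R^B_\vp=\infty$, contradicting (i).
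\end{proof}

\section{The admissible size of the negative part}

Let us return for a moment to a general $\mathcal P$-harmonic space with $1\in\W$. Let $\rho$ be a metric for its topology, with open balls $B(y,r)$, let $\lambda$ be a Radon measure, and $Q\ge1$. We consider the following mean value property.
\begin{itemize}
\item[(M)] For every compact set $K$ there are $c,r_0>0$ such that, for all $y\in K$ and $0<r<r_0$, some $\sigma\in\J_y(B(y,r))$ satisfies $\sigma\le cr^{-Q}\lambda$.
\end{itemize}

\begin{proposition}\label{suff}
Assume {\rm(M)} and let $\vp\in\tilde\B(X)$. Suppose that, for every compact set $K$, the function $m(t):=\lambda^\ast(K\cap\{\vp<-e^t\})$ satisfies {\rm(\ref{domar})}. Then $\vp$ is locally lower bounded in the mean.
\end{proposition}

\begin{proof}
For decreasing $m$, condition (\ref{domar}) is equivalent to
\begin{equation}\label{dyadic}
\sum\nolimits_{k\ge1}2^{k(1-1/Q)}m(2^k)^{1/Q}<\infty.
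\end{equation}
Let $K$ be compact, let $U\supset K$ be relatively compact and open, and let $m,c,r_0$ belong to $\ov U$. Choose decreasing relatively open sets $O_j$ in $\ov U$, $j\ge1$, which contain $\ov U\cap\{\vp<-e^j\}$ and satisfy $\lambda(O_j)\le m(j)+2^{-j}$. Then $g:=e\vee\sup_je^{j+1}1_{O_j}$ is lower semicontinuous on $\ov U$, $g\ge\vp^-$, and $\{g>e^j\}\subset O_j$.

(a) We first bound the minorants of $g$; this step is Domar's argument \cite{Do1,Do2}. Let $s\le g$ be bounded above with $-s\in\hyp(U)$, and put
\[
\ell_j:=\lambda(\{y\in U\colon e^j<s(y)\le e^{j+2}\}),\qquad r_j:=(5c\ell_j)^{1/Q}+2^{-j},\qquad j\ge1.
\]
Since $\sum_{j\ge n}\ell_j\le2\lambda(O_n)$, H\"older's inequality gives
\[
\sum\nolimits_{2^k\le j<2^{k+1}}\ell_j^{1/Q}\le2^{k(1-1/Q)}\bigl(2\lambda(O_{2^k})\bigr)^{1/Q}.
\]
By (\ref{dyadic}), there is an $n$, independent of $s$, with $\sum_{j\ge n}r_j<r_0\wedge\rho(K,X\setminus U)$. If $j\ge n$, $B(y,r_j)\subset U$ and $s\le e^{j+2}$ on $B(y,r_j)$, then (M) yields
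\[
s(y)\le e^j+e^{j+2}cr_j^{-Q}\ell_j\le e^j(1+e^2/5)<e^{j+1}.
\]
So a point $y_n\in K$ with $s(y_n)>e^{n+1}$ would lead to points $y_{j+1}\in B(y_j,r_j)\subset U$ with $s(y_{j+1})>e^{j+2}$ for all $j\ge n$. As $s$ is bounded above, we conclude that $s\le M:=e^{n+1}$ on $K$.

(b) Let $g_i\ge0$ be continuous real functions on $\ov U$ which increase to $g$, and let $y\in K$. By (a) and Proposition \ref{bounded}, $J^U_{-g_i}(y)=R^U_{-g_i}(y)\ge-M$. Choose $\mu_i\in\J_y(U)$ with $\int g_i\,d\mu_i\le M+1$. A subsequence converges weakly to a measure $\mu$ on $\ov U$. Then $\mu\in\J_y(V)$ for every open $V\supset\ov U$, and $\int g_i\,d\mu\le M+1$ for every $i$. Hence $\int\vp^-\,d\mu\le M+1$.
\end{proof}

From now on, $X$ is a non-empty open set in $\real^N$, $\lambda$ is Lebesgue measure, and we are in one of the following cases.
\begin{itemize}
\item $L=\Delta$, $N=Q=d\ge2$, $X$ is Greenian, and $\delta_ry:=ry$.
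\item $L=\sum_{i\le d}\partial_i^2-\partial_N$, $N=d+1\ge2$, $Q=d+2$, and $\delta_ry:=(ry_1,\dots,ry_d,r^2y_N)$.
\end{itemize}
A continuous function $s$ is subharmonic if $Ls\ge0$ in the sense of distributions. We use the metric whose balls are the boxes $B(y,r):=y+\delta_r((-1,1)^N)$, which have volume $2^Nr^Q$.

Property (M) holds in both cases. For $\Delta$ this is clear. For the heat equation, compare the harmonic measure of $B(y,a)$ at $y$ with those of half-spaces. Its density is at most $(4\pi a^2)^{-d/2}$ on the bottom, and at most
\[
\sup\nolimits_{\tau>0}\,(a/\tau)(4\pi\tau)^{-d/2}e^{-a^2/(4\tau)}=Ca^{-d-1}
\]
on the lateral faces. The average of these measures over $r/4<a<r/2$ therefore has a density bounded by $Cr^{-d-2}$.

Let us fix a decreasing function $m\colon[1,\infty)\to(0,\infty)$ with $m(t)\ge e^{-t}$. To see what happens if (\ref{domar}) fails, we need two lemmas.

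\begin{lemma}\label{seq}
If {\rm(\ref{domar})} fails and $0<\theta\le1$, there is a decreasing sequence $(r_j)$ with $0<r_j\le1/j$, $\sum r_j=\infty$, and $\sum_{j\ge n}r_j^Q\le m(n/\theta)$ for every $n\ge1$.
\end{lemma}

\begin{proof}
If $\inf m>0$, take $r_j=c/j$ with a small $c$. Otherwise let $m_k:=m(2^k/\theta)$, $d_k:=m_k-m_{k+1}$, and $r_j:=(2^{-k}d_k)^{1/Q}$ for $2^{k-1}\le j<2^k$. If $2^{k-1}\le n<2^k$, then $\sum_{j\ge n}r_j^Q\le m_k\le m(n/\theta)$. With $\beta:=1-1/Q>0$,
\[
\infty=\sum_k2^{k\beta}m_k^{1/Q}\le\sum_k2^{k\beta}\sum_{i\ge k}d_i^{1/Q}\le C\sum_i2^{i\beta}d_i^{1/Q}=2C\sum_jr_j.
\]
We delete the zero terms and rearrange decreasingly, which does not increase the tails. Finally, we replace $r_j$ by $r_j\wedge(1/j)$. By Cauchy's condensation test, the series still diverges.
\end{proof}

\begin{lemma}\label{tube}
If {\rm(\ref{domar})} fails, there are $\gamma\in(0,1)$, $H,C>0$ and a continuous subharmonic function $s$ on $\real^N$ with the following properties. Its support is contained in
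\[
Z:=\{y\colon y_1\le H,\ |y_i|\le H\mbox{ for }i\ge2\},
\]
the set $\{s<0\}$ is non-empty and bounded, $\lambda(\{s>0\})<\infty$, and
\begin{equation}\label{level}
\lambda(\{s>e^{\gamma t}\})\le Cm(t),\qquad t\ge1.
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $\Gamma$ be the usual fundamental solution, $L\Gamma=-\ve_0$, and
\[
p:=\int_1^2(\Gamma-a)^+\,da=\Gamma-\int_1^2\Gamma\wedge a\,da.
\]
Then $p\ge0$ has compact support, $p\in L^q$ for $q:=Q/(Q-1)$, and $Lp=\kappa-\ve_0$ with a measure $\kappa\ge0$. On the open set $\{1<\Gamma<2\}$ we have $p=(\Gamma-1)^2/2$, so that $\kappa$ has the density $\sum_{i\le d}(\partial_i\Gamma)^2$ there. Hence there are $c,\ve>0$ and a point $z$ with $z_1>0$ and $z_i=0$ for $2\le i\le d$ such that $\kappa\ge c\lambda$ on $B(z,2\ve)$.

For $p_r:=r^{2-Q}p\circ\delta_{1/r}$ we have $\|p_r\|_q=r\|p\|_q$ and $Lp_r=\kappa_r-\ve_0$, where $\kappa_r\ge0$ and $\kappa_r\ge cr^{-Q}\lambda$ on $B(\delta_rz,2\ve r)$. We fix
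\[
A\ge2\vee(2^N\ve^Qc)^{-1},\qquad\gamma\in(1/q,1),\qquad\theta\in(0,1]\ \mbox{ with }\ q(\gamma-\theta\log A)\ge1,
\]
and take $(r_j)$ from Lemma \ref{seq}.

(b) Let $x_0:=0$ and $x_j:=x_{j-1}-\delta_{r_j}z$. The first coordinate of $x_j$ tends to $-\infty$. The other coordinates stay bounded, since $\sum r_j^2<\infty$. Let $\nu_j$ be normalized Lebesgue measure on $B(x_j,\ve r_{j+1})$, $j\ge0$, and
\[
\chi_j:=p_{r_j}\ast\nu_j,\qquad s_0:=\sum\nolimits_{j\ge1}A^j\chi_j.
\]
The functions $\chi_j\ge0$ are continuous and supported by $B(x_j,Cr_j)$. So the series is locally finite, $s_0$ is supported by a set $Z$ as above, and $\lambda(\{s_0>0\})<\infty$.

If $y\in B(x_j,\ve r_{j+1})$, then $B(y+\delta_{r_j}z,2\ve r_j)$ contains $B(x_{j-1},\ve r_j)$. Hence $\kappa_{r_j}\ast\nu_j\ge A^{-1}\nu_{j-1}$, that is,
\[
L(A^j\chi_j)\ge A^{j-1}\nu_{j-1}-A^j\nu_j.
\]
Summing up, we see that $Ls_0\ge\nu_0$. So $s_0$ is subharmonic and $s_0\ne0$.

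Let $t\ge1$. The sum $\sum_{j\le\theta t}A^j\chi_j$ has $L^q$-norm at most $CA^{\theta t}$. By Chebyshev's inequality, it exceeds $e^{\gamma t}$ on a set of measure at most $Ce^{-t}\le Cm(t)$. The remaining terms vanish outside a set of measure at most $C\sum_{j>\theta t}r_j^Q\le Cm(t)$. Thus $s_0$ satisfies (\ref{level}).

(c) Let $B$ be a box with $s_0>0$ on $\ov B$. On the half-space $Y:=\{y_1<H+1\}$ there is a continuous superharmonic function $v\ge0$ with $v<s_0$ on $\partial B$ and $v>s_0$ somewhere in $B$. Indeed, the Green potentials of the uniform distributions on boxes shrinking to the center of $B$ are uniformly bounded on $\partial B$, but not on $B$, and a small multiple of one of them will do. Let $s:=s_0-v$ on $B$, $s:=(s_0-v)^+$ on $Y\setminus B$, and $s:=0$ elsewhere. Then $s$ is continuous and subharmonic, $s\le s_0$, and $s$ has all the required properties.
\end{proof}

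\begin{theorem}\label{T3}
Let $\Phi_m$ be the set of all $\vp\in\tilde\B(X)$ with $\lambda(\{\vp<-e^t\})\le m(t)$ for every $t\ge1$.
\begin{itemize}
\item[\rm(i)] If {\rm(\ref{domar})} holds, then $J_\vp=J'_\vp=R_\vp=\vp\vee\hat R_\vp$ for every $\vp\in\Phi_m$.
\item[\rm(ii)] If {\rm(\ref{domar})} fails, there is an upper semicontinuous real function $\vp\in\Phi_m$ such that $J_\vp=\vp$ on $X$, whereas $R_\vp=\infty$ on a non-empty open set.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition \ref{suff} and Theorem \ref{T1}. For (ii) we place thin copies of $Z$ so that they start near the boundary of $X$ and all pass through one compact set. A similar geometry is the familiar obstruction in approximation theorems of Arakelyan type (see \cite{Ga}).

(a) We may assume that $0\in X$. Let $e_1,\dots,e_N$ be the standard basis and $\ell:=\sup\{a>0\colon[0,a]e_1\subset X\}\le\infty$. Choose $0<a_n<\ell$ increasing to $\ell$, and $b_n$ strictly decreasing to $0$, such that $ae_1-be_N\in X$ whenever $0\le a\le a_n$ and $0\le b\le b_n$. The points $z_n:=a_ne_1-b_ne_N$ have no accumulation point in $X$.

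Let $\Omega:=X\cap\{y_1>0\}$, and let $B_0\subset\{y_N>0\}$ be a closed box contained in a convex neighborhood of $a_1e_1$ in $\Omega$. Every $x\in B_0$ is joined to $z_n$, via $a_1e_1$, by a polygon in $\Omega$ along which the last coordinate strictly decreases. So the Green function $G$ of $L-1$ on $\Omega$ satisfies $G(x,z_n)>0$ (see \cite{Db} for the heat equation). It is lower semicontinuous, and $v\ge\int G(\cdot,y)v(y)\,d\lambda(y)$ for every $v\in\hyp^+(\Omega)$. Hence there are $c_n>0$ and neighborhoods $V_n\subset\Omega\cap B(z_n,1/n)$ of $z_n$ with
\begin{equation}\label{harnack}
v\ge c_n\int_{V_n}v\,d\lambda\quad\mbox{on }B_0,\qquad v\in\hyp^+(\Omega).
\end{equation}

(b) Since (\ref{domar}) fails, there are arbitrarily large $T$ with $m(T)\ge T^{-Q}$. For such a number $T=T_n$, and with $s,\gamma,Z$ from Lemma \ref{tube}, let
\[
s_n(y):=e^{(1-\gamma)T}s\bigl(\delta_{T^2}(y-z_n)\bigr),\qquad Z_n:=z_n+\delta_{T^{-2}}Z.
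\]
If $t\ge T$, then $\lambda(\{s_n>e^t\})\le CT^{-2Q}m(t)$, by (\ref{level}). If $1\le t\le T$, this measure is at most $CT^{-2Q}\le CT^{-Q}m(t)$. Further,
\[
\int s_n^-\,d\lambda=e^{(1-\gamma)T}T^{-2Q}\int s^-\,d\lambda,
\]
which tends to infinity with $T$. So we may choose $T_n$ so large that
\begin{equation}\label{choice}
\lambda(\{s_n>e^t\})\le2^{-n}m(t)\ \ (t\ge1),\qquad\{s_n<0\}\subset V_n,\qquad c_n\int s_n^-\,d\lambda\ge n.
\end{equation}
We may also arrange that the sets $Z_n$ are pairwise disjoint, that the compact boxes $Z_n^+:=Z_n\cap\{y_1\ge0\}$ lie in $X$, and that their faces $F_n:=Z_n\cap\{y_1=0\}$ converge to $0$.

(c) Let $\vp:=-\sum_ns_n$ on $X$. The supports being disjoint, $\vp$ is real, and $\vp\in\Phi_m$ by (\ref{choice}). On any compact subset of $X$, all but finitely many $s_n$ are non-negative. Hence $\vp$ is upper semicontinuous and, by monotone convergence, $\int\vp\,d\mu\le\vp(x)$ for all $\mu\in\J_x(X)$. So $J_\vp=\vp$.

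Finally, let $w\in\hyp(X)$, $w\ge\vp$. There is an $M\ge0$ with $w\ge-M$ on the compact set $\{0\}\cup\bigcup_nF_n$. On $\partial Z_n^+\setminus F_n$ we have $w\ge\vp=0$. By the minimum principle, $w\ge-M$ on $Z_n^+$. Since $w\ge0$ outside the sets $Z_n$, we obtain that $v:=w+M\in\hyp^+(\Omega)$. Moreover, $v\ge s_n^-$ on $V_n$. By (\ref{harnack}) and (\ref{choice}), $v\ge n$ on $B_0$ for every $n$. Thus $R_\vp=\infty$ on $B_0$.
\end{proof}

\begin{corollary}
Let $\beta>0$. The identities {\rm(\ref{main})} hold for all $\vp\in\tilde\B(X)$ with
\[
(\log^+\vp^-)^{Q-1}(\log^+\log^+\vp^-)^\beta\in L^1_{\rm loc}(X)
\]
if and only if $\beta>Q-1$.
\end{corollary}

\begin{proof}
The integrability condition implies $\sum_kk^\beta2^{k(Q-1)}m(2^k)<\infty$ for the functions $m$ in Proposition \ref{suff}. If $\beta>Q-1$, H\"older's inequality yields (\ref{dyadic}). If $\beta\le Q-1$, apply Theorem \ref{T3}(ii) with $m(t)=t^{1-Q}(\log t\,\log\log t)^{-Q}$ for large $t$.
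\end{proof}

\begin{remarks}{\rm
1. If $L=\Delta$ and $X$ is connected, the function $\vp$ in Theorem \ref{T3}(ii) satisfies all Jensen inequalities and yet has no superharmonic majorant.

2. The normalization $m(t)\ge e^{-t}$ is used only for Theorem \ref{T3}(ii). It ensures that $\Phi_m$ contains every $\vp\in\tilde\B(X)$ with $\int\vp^-\,d\lambda\le1$. Adding $e^{-t}$ to $m$ has no effect on (\ref{domar}).

3. One may define $J_\vp$ by upper integrals with respect to all Jensen measures. The resulting function lies between our $J_\vp$ and $R_\vp$, and the example in Theorem \ref{T3} is locally upper bounded. So Theorems \ref{T1} and \ref{T3} hold for that definition as well. Theorem \ref{T2} has been proved only for our definition, and only for the Laplace equation.

4. The assumption that $X$ is $\mathcal P$-harmonic cannot be dropped. On $\real^2$, the function $\vp=1_{\{0\}}$ satisfies $J_\vp=\vp$ and $R_\vp=1$.
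}\end{remarks}

\begin{thebibliography}{99}

\bibitem{Ba} H.\,Bauer. {\em Harmonische R\"aume und ihre Potentialtheorie}. Springer, Berlin, 1966.

\bibitem{BB} L.\,Beznea and N.\,Boboc. Feyel's techniques on the supermedian functionals and strongly supermedian functions. {\em Potential Anal.}, 10:347--372, 1999.

\bibitem{BH} J.\,Bliedtner and W.\,Hansen. {\em Potential Theory -- An Analytic and Probabilistic Approach to Balayage}. Springer, Berlin, 1986.

\bibitem{CR} B.J.\,Cole and T.J.\,Ransford. Subharmonicity without upper semicontinuity. {\em J. Funct. Anal.}, 147:420--442, 1997.

\bibitem{CC} C.\,Constantinescu and A.\,Cornea. {\em Potential Theory on Harmonic Spaces}. Springer, Berlin, 1972.

\bibitem{DW} I.K.\,Djire and J.\,Wiegerinck. Boundary relative extremal functions. arXiv:1611.01132.

\bibitem{Do1} Y.\,Domar. On the existence of a largest subharmonic minorant of a given function. {\em Ark. Mat.}, 3:429--440, 1957.

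\bibitem{Do2} Y.\,Domar. Uniform boundedness in families related to subharmonic functions. {\em J. London Math. Soc. (2)}, 38:485--491, 1988.

\bibitem{Db} J.L.\,Doob. {\em Classical Potential Theory and Its Probabilistic Counterpart}. Springer, New York, 1984.

\bibitem{Ga} S.J.\,Gardiner. {\em Harmonic Approximation}. Cambridge University Press, 1995.

\bibitem{GPP} N.G.\,Gogus, T.L.\,Perkins, and E.A.\,Poletsky. Non-compact versions of Edwards' theorem. arXiv:1012.3973.

\bibitem{HN1} W.\,Hansen and I.\,Netuka. Reduced functions and Jensen measures. {\em Proc. Amer. Math. Soc.}, 146:153--160, 2018. arXiv:1611.01689.

\bibitem{HN2} W.\,Hansen and I.\,Netuka. Nearly hyperharmonic functions and Jensen measures. {\em Ann. Acad. Sci. Fenn. Math.}, 44:3--14, 2019. arXiv:1705.05269.

\bibitem{HN3} W.\,Hansen and I.\,Netuka. Nearly hyperharmonic functions are infima of excessive functions. {\em J. Theoret. Probab.}, 33:1613--1629, 2020. arXiv:1809.08611.

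\bibitem{Ke} A.S.\,Kechris. {\em Classical Descriptive Set Theory}. Springer, New York, 1995.

\bibitem{KM} B.N.\,Khabibullin and E.B.\,Menshikova. Preorders on subharmonic functions and measures with applications to the distribution of zeros of holomorphic functions. arXiv:2005.09582.

\bibitem{Me} J.-F.\,Mertens. Strongly supermedian functions and optimal stopping. {\em Z. Wahrsch. Verw. Gebiete}, 26:119--139, 1973.

\bibitem{Ra} T.\,Ransford. A functional inequality related to Domar's uniform boundedness theorem. arXiv:2607.08718.

\end{thebibliography}
\end{document}
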